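\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{sublem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{cosa}[thm]{}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{thm}

\newcommand{\D}{\mathsf D}
\newcommand{\sS}{\mathsf S}
\newcommand{\sE}{\mathsf E}
\newcommand{\sT}{\mathsf T}
\newcommand{\B}{\mathsf B}
\newcommand{\dd}{\mathsf d}
\newcommand{\CO}{\mathcal O}
\newcommand{\CH}{\mathcal H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\I}[1]{{\smallint}_{\!#1}}
\newcommand{\xto}{\xrightarrow}
\newcommand{\ps}{\mathsf{ps}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

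\title[Bivariance, transfer and linearity]{Bivariance and Grothendieck duality, via transfer and linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Alonso, Jerem\'{\i}as and Lipman that produces bivariant theories, among them bivariant Hochschild theory, from Grothendieck duality. In the formal part, direct images are eliminated in favor of transfer maps, after which each bivariant axiom takes a few lines. In the geometric part, all functors and functorial maps are linear over the derived category of the base. This supplies the graded structure, and it reduces each compatibility on unbounded complexes to its value at a structure sheaf.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A bivariant theory, in the sense of Fulton and MacPherson \cite{FM}, attaches a graded group to each map in a category. The groups are related by products, pushforwards and pullbacks, subject to seven axioms. Twisted inverse image functors are a natural source of such theories, see e.g.\ \cite{De}. For quasi-coherent sheaves there are two obstacles. The functor $f^!$ need not have a left adjoint; and it is classically defined on bounded-below complexes, whereas the Hochschild complex $\CH_X$ is in general only bounded above.

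Alonso, Jerem\'{\i}as and Lipman deal with both in \cite{AJL}. Their main theorem \cite[Theorem 3.4]{AJL} derives a bivariant theory from a categorical \emph{setup} and a compatible family of objects. In \cite[\S5]{AJL} they show that Grothendieck duality provides a setup for separated, essentially finite-type, perfect maps over a noetherian scheme~$S$. The outcome is a theory with groups
\[
\HH^i(X\xto{f}Y)=\Ext^i_X(\CH_X,f^!\CH_Y),
\]
linear over the graded ring $H=\oplus_i\,\mathrm H^i(S,\CO_S)$. The proof proceeds diagram by diagram, with sign computations on resolutions to handle the grading.

We prove both results (Theorems~\ref{main} and~\ref{real}) by means of two observations. The first is that the direct image enters the bivariant operations only through the \emph{transfer}
\[
\tr_f\colon\Hom(f^*A,f^!C)\to\Hom(A,C),
\]
which obeys four rules (Lemma~\ref{rules}). With these in hand, the verification of the axioms involves no direct images, units or counits, and no base change for direct images.

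The second observation accounts for most of the saving. For schemes over~$Z$, the functors and functorial maps of duality theory are compatible with tensoring by objects of $\D_{\mathsf{qc}}(Z)$. A map of such functors on $\D_{\mathsf{qc}}(Z)$, whose source commutes with that tensoring, is determined by its value at~$\CO_Z$ (Lemma~\ref{unit}). So the structure maps of a setup can be defined, and all their relations checked, on a single bounded complex. Moreover, translation is tensoring with $\CO_S[1]$, and $H$ acts by tensoring too, so the grading is dealt with once for all functors (Lemma~\ref{grading}).

The tools themselves are known. Transfers made from a unit and a counit are familiar in representation theory \cite{Ln}. Lemma~\ref{adjoint} is a case of Kelly's doctrinal adjunction \cite{Ke}. Linearity of twisted inverse images over the base is used by Gaitsgory \cite{Ga} and by Neeman \cite{Ne}, who constructs $f^!$ on unbounded complexes in much greater generality; see also \cite{BDS}. Lemma~\ref{words} is close to \cite[5.8]{Nk} and to results of \cite{NS}, and its proof borrows the diagonal argument used for pasting pseudofunctors in \cite{Nk0} and \cite[\S4.8]{Li}.

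No result of \cite{AJL} or \cite{Ne} is used. What we take from duality theory is listed in \S\S\ref{standard} and~\ref{classical}; it is input to \cite{AJL} as well. Theorem~\ref{main} holds for every setup, but we do not revisit the optional nonnoetherian example of a setup in \cite[5.1.5(b)]{AJL}.

Section~\ref{review} has categorical preliminaries. Sections~\ref{setup} and~\ref{define} state the main theorem, and section~\ref{axioms} proves it. Section~\ref{realization} constructs the setup for schemes, and section~\ref{hochschild} applies it to Hochschild complexes.

\section{Review of graded and linear functors}\label{review}

\begin{cosa}
Let $H$ be a graded-commutative ring. A category is \emph{$H$-graded} if its Hom-sets are symmetric graded $H$-modules (so $h\alpha=(-1)^{nj}\alpha h$ for $h$, $\alpha$ of degrees $n$, $j$) and composition is graded $H$-bilinear. A functor is \emph{$H$-graded} if it acts on Hom-sets by degree-preserving $H$-module maps. Maps of such functors will always have degree~$0$, and so commute with arrows of every degree.
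\end{cosa}

\begin{cosa}\label{linear}
The following is needed only in section~\ref{realization}. Let $(\sT,\otimes,\one)$ be a monoidal category. A \emph{$\sT$-module} is a category with a coherently associative and unital action $(C,A)\mapsto C\cdot A$ of~$\sT$. A \emph{linear functor} between $\sT$-modules is a functor $F$ together with bifunctorial maps
\[
\lambda_F\colon C\cdot FA\to F(C\cdot A)
\]
that respect the associativity and unit isomorphisms. It is \emph{strong} if $\lambda_F$ is invertible. A map $\xi\colon F\to G$ of linear functors is \emph{linear} if
$\xi(C\cdot A)\circ\lambda_F=\lambda_G\circ(C\cdot\xi(A))$.
Composites of linear functors are linear, as are vertical and horizontal composites, and inverses, of linear maps. Linearity survives restriction of scalars along a strong monoidal functor $\sT'\to\sT$.

\begin{sublem}\label{adjoint}
Let $F$ be a strong linear functor with right adjoint $G$, unit~$\eta$ and counit $\epsilon$. Let $\lambda_G\colon C\cdot GA\to G(C\cdot A)$ be adjoint to $(C\cdot\epsilon)\circ\lambda_F^{-1}$. Then $G$, $\eta$ and $\epsilon$ are linear.
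\end{sublem}

\begin{proof}
The definition of $\lambda_G$ says that $\epsilon$ is linear. The other conditions are equalities of maps into objects $G(-)$, so we may pass to adjoints. Both sides of the associativity condition become $((C\otimes C')\cdot\epsilon)\circ\lambda_F^{-1}$, and both sides of the unit condition become $\epsilon$. The maps $\eta(C\cdot A)$ and $G\lambda_F\circ\lambda_G\circ(C\cdot\eta(A))$ both become the identity of $F(C\cdot A)$.
\end{proof}

\begin{sublem}\label{unit}
Let $F$ and $G$ be linear functors from $\sT$ to a $\sT$-module, with $F$ strong. Then each map $a\colon F\one\to G\one$ is the value at $\one$ of exactly one linear map $\xi\colon F\to G$. If $G$ is strong and $a$ is invertible, then $\xi$ is invertible.
\end{sublem}

\begin{proof}
Linearity forces $\xi(C)$ to be the composition
\[
FC\xto{\lambda_F^{-1}}C\cdot F\one\xto{C\cdot a}C\cdot G\one\xto{\lambda_G}GC.
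\]
Each of these three maps is linear in $C$, the outer two by the associativity condition on $\lambda$.
\end{proof}
\end{cosa}

\section{The setup and its transfer maps}\label{setup}

We first recall the notion of \emph{setup} from \cite[\S2]{AJL}. It consists of the data and conditions in \S\S\ref{category}--\ref{direct}.

\begin{cosa}\label{category}
Let $\sS$ be a category with a final object, a class of \emph{confined} maps, and a class of oriented commutative squares
\begin{equation}\label{square}
\begin{CD}
X'@>v>>X\\
@VgVV @VVfV\\
Y'@>>u>Y
\end{CD}
\end{equation}
called \emph{independent}. The letter $\dd$ always denotes a square labeled in this way. Confined maps include the identities and are closed under composition. If $\dd$ is independent and $f$ (resp.~$u$) is confined, then $g$ (resp.~$v$) is confined. Squares whose horizontal arrows are identities are independent. Finally, in each of the diagrams
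\begin{equation}\label{paste}
\begin{CD}
\bullet@>v_1>>\bullet@>v_2>>\bullet\\
@VhVV @VgVV @VVfV\\
\bullet@>>u_1>\bullet@>>u_2>\bullet
\end{CD}
\qquad\qquad\qquad
\begin{CD}
\bullet@>w>>\bullet\\
@Vg_1VV @VVf_1V\\
\bullet@>v>>\bullet\\
@Vg_2VV @VVf_2V\\
\bullet@>>u>\bullet
\end{CD}
\end{equation}
if the left (resp.\ upper) square $\dd_1$ and the other square $\dd_2$ are independent, then so is the composite square~$\dd_0$.
\end{cosa}

\begin{cosa}\label{inverse}
There are given $H$-graded categories $\D_X$ $(X\in\sS)$ and two contravariant pseudofunctors, which assign to $f\colon X\to Y$ the $H$-graded functors $f^*,f^!\colon\D_Y\to\D_X$. Pseudofunctors are normalized to be trivial on identity maps. Their structure isomorphisms
\[
\ps^*\colon f^*g^*\to(gf)^*,\qquad \ps^!\colon f^!g^!\to(gf)^!
\]
are associative, so there is only one way to pass with them from one factorization of a map to another. We therefore omit them from formulas. We often omit also the object at which a functorial map is evaluated.

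To each independent $\dd$ is attached an isomorphism $\B_\dd\colon v^*f^!\to g^!u^*$, which is the identity if both horizontal, or both vertical, arrows are identities. For the two diagrams \eqref{paste} one requires, respectively,
\begin{equation}\label{Btrans}
\B_{\dd_0}=\B_{\dd_1}\circ v_1^*\B_{\dd_2},\qquad
\B_{\dd_0}=g_1^!\B_{\dd_2}\circ\B_{\dd_1}.
\end{equation}
\end{cosa}

\begin{cosa}\label{direct}
There is given a covariant $H$-graded pseudofunctor $(-)_*$, with $f_*$ right-adjoint to $f^*$ via a unit $\eta_f$ and a counit $\epsilon_f$. For each confined $f$ there is a map $\I f\colon f_*f^!\to\id$, with $\I{\id}$ the identity. For $X\xto{f}Y\xto{g}Z$ (both confined, in the second formula) one requires
\begin{equation}\label{Itrans}
\eta_{gf}=g_*\eta_f\circ\eta_g,\qquad \I{gf}=\I g\circ g_*\I f.
\end{equation}
For independent $\dd$, the map $\theta_\dd:=g_*v^*\epsilon_f\circ\eta_g\colon u^*f_*\to g_*v^*$ is to be invertible, and
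\begin{alignat}{2}
u^*\I f&=\I g\circ g_*(\B_\dd\circ v^*\epsilon_f)\circ\eta_g
 &\qquad&\text{if $f$ is confined,}\label{I1}\\
f^!\I u&=\I v\circ v_*(g^!\epsilon_u\circ\B_\dd)\circ\eta_v
 &&\text{if $u$ is confined.}\label{I2}
\end{alignat}
These are the expanded forms of \cite[(2.6.1), (2.6.2)]{AJL}. (On the scope of the second, see the remark ending section~\ref{axioms}.)
\end{cosa}

\begin{cosa}
For a confined $f\colon X\to Y$, define the \emph{transfer}
\[
\tr_f\colon\D_X(f^*A,f^!C)\to\D_Y(A,C),\qquad
\tr_f\varphi:=\I f\circ f_*\varphi\circ\eta_f.
\]
It is a degree-preserving map of $H$-modules.

\begin{sublem}\label{rules}
Transfers obey the following rules, where $\dd$ is independent.
\begin{itemize}
\item[(T1)] $\tr_f(f^!c\circ\varphi\circ f^*a)=c\circ\tr_f\varphi\circ a$.
\item[(T2)] $\tr_{\id}=\id$, and $\tr_{gf}=\tr_g\tr_f$ for confined $X\xto{f}Y\xto{g}Z$.
\item[(T3)] $u^*\tr_f\varphi=\tr_g(\B_\dd\circ v^*\varphi)$ for $f$ confined and $\varphi\colon f^*A\to f^!C$.
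\item[(T4)] $f^!\tr_u\varphi=\tr_v(g^!\varphi\circ\B_\dd)$ for $u$ confined and $\varphi\colon u^*A\to u^!C$.
\end{itemize}
In fact \textup{(T3)} is equivalent to \eqref{I1}, and \textup{(T4)} to \eqref{I2}.
\end{sublem}

\begin{proof}
(T1) is the functoriality of $\eta_f$ and $\I f$. For (T2), use \eqref{Itrans}:
\[
\tr_g\tr_f\varphi=(\I g\circ g_*\I f)\circ g_*f_*\varphi\circ(g_*\eta_f\circ\eta_g)=\tr_{gf}\varphi.
\]
As $\tr_f\epsilon_f=\I f$, equation \eqref{I1} is the case $\varphi=\epsilon_f(f^!C)$ of (T3). Any $\varphi$ has the form $\epsilon_f\circ f^*a$. By (T1), passing from $\epsilon_f$ to $\varphi$ composes both sides of (T3) with $u^*a$, so this case implies all others. Likewise \eqref{I2} is the case $\varphi=\epsilon_u(u^!C)$ of (T4). Since $g^!u^*a\circ\B_\dd=\B_\dd\circ v^*f^!a$, passing to $\epsilon_u\circ u^*a$ composes both sides of (T4) with $f^!a$.
\end{proof}
\end{cosa}

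\section{Defining the bivariant operations}\label{define}

\begin{cosa}\label{family}
Fix a setup. Suppose given objects $\CH_X\in\D_X$ $(X\in\sS)$ and, for each $f\colon X\to Y$, a degree-$0$ map $f^\sharp\colon f^*\CH_Y\to\CH_X$, such that
\begin{equation}\label{sharp}
\id^\sharp=\id,\qquad (gf)^\sharp=f^\sharp\circ f^*g^\sharp,
\end{equation}
and such that $u^\sharp$ and $v^\sharp$ are invertible for every independent~$\dd$. Set
\[
\HH^*(f):=\D_X(\CH_X,f^!\CH_Y).
\]
\end{cosa}

\begin{cosa}\label{operations}
Let $X\xto{f}Y\xto{g}Z$ be $\sS$-maps. The \emph{product} of $\alpha\in\HH^i(f)$ and $\beta\in\HH^j(g)$ is
\[
\alpha\cdot\beta:=(-1)^{ij}f^!\beta\circ\alpha\in\HH^{i+j}(gf).
\]
For confined $f$, the \emph{pushforward} of $\alpha\in\HH^i(gf)$ is
\[
f_\star\alpha:=\tr_f(\alpha\circ f^\sharp)\in\HH^i(g).
\]
The \emph{pullback} of $\alpha\in\HH^i(f)$ through an independent square \eqref{square} is the unique $u^\star\alpha\in\HH^i(g)$ with
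\begin{equation}\label{pull}
u^\star\alpha\circ v^\sharp=g^!u^\sharp\circ\B_\dd\circ v^*\alpha.
\end{equation}
These are the operations of \cite[\S3.3]{AJL}: the pushforward there is $\I f\circ f_*\alpha$ preceded by the adjoint $f_*f^\sharp\circ\eta_f$ of $f^\sharp$.
\end{cosa}

\begin{thm}\label{main}
For any setup and any family as in \textup{\S\ref{family}}, the operations of \textup{\S\ref{operations}} make $\HH^*$ a bivariant theory with units on $\sS$, whose values are symmetric graded $H$-modules.
\end{thm}

\section{Verifying the axioms}\label{axioms}

We prove Theorem~\ref{main}. The product is $H$-bilinear and the other two operations are $H$-module maps, because the same is true of composition, graded functors and transfers. The identity maps of the $\CH_X$ are two-sided units for the product, and by \eqref{pull} they pull back to one another. Pushforward by an identity map and pullback through an identity square are identities.

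The seven axioms follow. All squares in their statements are independent, and all classes may be taken homogeneous. In $(A_{12})$, $(A_{13})$ and $(A_{123})$ both sides carry the same sign $(-1)^{\deg\alpha\deg\beta}$, which we drop.

\begin{prop}[$A_1$]
For $\alpha\in\HH^i(f)$, $\beta\in\HH^j(g)$ and $\gamma\in\HH^k(h)$, with $hgf$ defined, $(\alpha\cdot\beta)\cdot\gamma=\alpha\cdot(\beta\cdot\gamma)$.
\end{prop}

\begin{proof}
Both sides are $(-1)^{ij+ik+jk}f^!g^!\gamma\circ f^!\beta\circ\alpha$.
\end{proof}

\begin{prop}[$A_2$]
For confined $f$, $g$ and $\alpha\in\HH^*(hgf)$, one has $g_\star f_\star\alpha=(gf)_\star\alpha$.
\end{prop}

\begin{proof}
By (T1), (T2) and \eqref{sharp},
\[
\tr_g\bigl(\tr_f(\alpha\circ f^\sharp)\circ g^\sharp\bigr)
=\tr_g\tr_f(\alpha\circ f^\sharp\circ f^*g^\sharp)
=\tr_{gf}\bigl(\alpha\circ(gf)^\sharp\bigr).\qedhere
\]
\end{proof}

\begin{prop}[$A_3$]
In the first diagram \eqref{paste}, for $\alpha\in\HH^*(f)$, one has $u_1^\star u_2^\star\alpha=(u_2u_1)^\star\alpha$.
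\end{prop}

\begin{proof}
Apply \eqref{pull} twice, then functoriality of $\B_{\dd_1}$ and \eqref{Btrans}:
\begin{align*}
u_1^\star u_2^\star\alpha\circ(v_1^\sharp\circ v_1^*v_2^\sharp)
&=h^!u_1^\sharp\circ\B_{\dd_1}\circ v_1^*(g^!u_2^\sharp\circ\B_{\dd_2}\circ v_2^*\alpha)\\
&=h^!(u_1^\sharp\circ u_1^*u_2^\sharp)\circ\B_{\dd_0}\circ v_1^*v_2^*\alpha.
\end{align*}
By \eqref{sharp}, this is the equation that defines $(u_2u_1)^\star\alpha$.
\end{proof}

\begin{prop}[$A_{12}$]
For confined $f$, $\alpha\in\HH^*(gf)$ and $\beta\in\HH^*(h)$, with $hg$ defined, $f_\star(\alpha\cdot\beta)=f_\star\alpha\cdot\beta$.
\end{prop}

\begin{proof}
By (T1), $\tr_f(f^!g^!\beta\circ\alpha\circ f^\sharp)=g^!\beta\circ\tr_f(\alpha\circ f^\sharp)$.
\end{proof}

\begin{prop}[$A_{13}$]
In the second diagram \eqref{paste}, for $\alpha\in\HH^*(f_1)$ and $\beta\in\HH^*(f_2)$, one has $v^\star\alpha\cdot u^\star\beta=u^\star(\alpha\cdot\beta)$.
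\end{prop}

\begin{proof}
For the same reasons as in $(A_3)$,
\begin{align*}
g_1^!(u^\star\beta)\circ v^\star\alpha\circ w^\sharp
&=g_1^!(g_2^!u^\sharp\circ\B_{\dd_2}\circ v^*\beta)\circ\B_{\dd_1}\circ w^*\alpha\\
&=g_1^!g_2^!u^\sharp\circ\B_{\dd_0}\circ w^*(f_1^!\beta\circ\alpha)
=u^\star(\alpha\cdot\beta)\circ w^\sharp.\qedhere
\end{align*}
\end{proof}

\begin{prop}[$A_{23}$]
In the second diagram \eqref{paste}, for $f_1$ confined and $\alpha\in\HH^*(f_2f_1)$, one has $g_{1\star}u^\star\alpha=u^\star f_{1\star}\alpha$.
\end{prop}

\begin{proof}
By \eqref{sharp}, $g_1^\sharp\circ g_1^*v^\sharp=w^\sharp\circ w^*f_1^\sharp$. Hence
\begin{align*}
g_{1\star}u^\star\alpha\circ v^\sharp
&=\tr_{g_1}(u^\star\alpha\circ w^\sharp\circ w^*f_1^\sharp)
 &&\text{(T1)}\\
&=\tr_{g_1}\bigl(g_1^!(g_2^!u^\sharp\circ\B_{\dd_2})\circ\B_{\dd_1}\circ w^*(\alpha\circ f_1^\sharp)\bigr)
 &&\text{\eqref{pull}, \eqref{Btrans}}\\
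&=g_2^!u^\sharp\circ\B_{\dd_2}\circ v^*\tr_{f_1}(\alpha\circ f_1^\sharp)
 &&\text{(T1), (T3).}
\end{align*}
This is the equation that defines $u^\star f_{1\star}\alpha$.
\end{proof}

\begin{prop}[$A_{123}$]
In the square \eqref{square}, for $u$ confined, $\alpha\in\HH^*(f)$ and $\beta\in\HH^*(hu)$, one has $v_\star(u^\star\alpha\cdot\beta)=\alpha\cdot u_\star\beta$.
\end{prop}

\begin{proof}
By \eqref{pull}, then (T1) and (T4),
\[
\tr_v(g^!\beta\circ u^\star\alpha\circ v^\sharp)
=\tr_v\bigl(g^!(\beta\circ u^\sharp)\circ\B_\dd\circ v^*\alpha\bigr)
=f^!\tr_u(\beta\circ u^\sharp)\circ\alpha.\qedhere
\]
\end{proof}

This proves Theorem~\ref{main}. The argument applies to any $H$-module maps $\tr_f$ satisfying (T1)--(T4), whether or not direct images exist. It does not use the invertibility of $\B_\dd$ or $\theta_\dd$.

\begin{rem}
The wording of \cite[\S2.6]{AJL} could be read as imposing \eqref{I2} only when $f$ too is confined. The condition is applied with $f$ arbitrary in the proof of \cite[Proposition 4.7]{AJL}, and it has to be. For let $\sS$ consist of one commutative square \eqref{square}. Let $u$, $v$ and the identities be confined, and let $\dd$ and the squares with horizontal identities be independent. Let each $\D_X$ have one object, with endomorphism ring $H=\ZZ$, and let all functors and structure maps be identities, except that $\I u=0$. Then every condition holds under the narrower reading, but $(A_{123})$ for $\alpha=\beta=1$ says $1=0$.
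\end{rem}

\section{Realization for schemes}\label{realization}

Let $\sE$ be the category of noetherian schemes and separated, essentially finite-type maps. A map is \emph{perfect} if it has finite tor-dimension. We say \emph{\'etale} for ``formally \'etale and in $\sE$''; such maps are flat. Write $\D_X$ for $\D_{\mathsf{qc}}(X)$, and $\D_X^+$ for its full subcategory of complexes with bounded-below homology. The functors $f^*$, $f_*$ and $\otimes$ are derived. The classical twisted inverse image, recalled in \S\ref{classical}, is denoted $f^!_+\colon\D_Y^+\to\D_X^+$.

Fix a noetherian scheme $S$. Let $\sS$ be the category whose objects are the perfect $\sE$-maps $X\to S$ and whose arrows are the perfect $S$-maps. Proper maps are confined, and fiber squares with flat bottom arrow are independent.

\begin{thm}\label{real}
There is a setup on $\sS$ in which $H=\oplus_i\,\mathrm H^i(S,\CO_S)$, the categories are the $\D_X$ with the modules $\Ext^*_X$ as Hom-sets, $f^*$ and $f_*$ are the derived inverse and direct image, and
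\[
f^!C=f^*C\otimes f^!_+\CO_Y\qquad(f\colon X\to Y,\ C\in\D_Y).
\]
On bounded-below complexes, $f^!$, $\ps^!$, $\B_\dd$ and $\I f$ are isomorphic to their classical counterparts.
\end{thm}

For $f=\id$ we identify $f^!$ with the identity functor. The proof occupies the rest of this section. Gradings are ignored until \S\ref{graded}.

\begin{cosa}\label{standard}
We use these standard facts about maps $f\colon X\to Y$ of noetherian schemes. The functors $f^*\colon\D_Y\to\D_X$ are strong symmetric monoidal and form a pseudofunctor, with $\ps^*$ monoidal; and $(-)_*$ is pseudofunctorially right-adjoint to it \cite[3.6.10, 3.9.1, 3.9.2]{Li}. The projection map $C\otimes f_*A\to f_*(f^*C\otimes A)$, adjoint to $f^*C\otimes\epsilon_f$, is invertible \cite[3.9.4]{Li}. So is $\theta_\dd$ for a fiber square with $u$ flat \cite[3.9.5]{Li}. The pseudofunctor $(-)_*$ has in turn a right adjoint $(-)^\times$, which preserves $\D^+$ \cite[\S4.1]{Li}. For a fiber square with $u$ flat, let
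\[
\beta_\dd\colon v^*f^\times\to g^\times u^*
\quad\text{be adjoint to}\quad
g_*v^*f^\times\xto{\theta_\dd^{-1}}u^*f_*f^\times\to u^*.
\]

For $x\colon X\to Z$, make $\D_X$ a $\D_Z$-module by $C\cdot A:=x^*C\otimes A$. Linearity for this action will be called \emph{$Z$-linearity}.

\begin{sublem}\label{alllinear}
For maps of $Z$-schemes, the functors $f^*$, $f_*$ and $-\otimes M$ are strong $Z$-linear, and $f^\times$ is $Z$-linear. The units and counits of $f^*\dashv f_*\dashv f^\times$, the structure isomorphisms of the three pseudofunctors, and the maps $\theta_\dd$ and $\beta_\dd$ are $Z$-linear. These structures are compatible with restriction of scalars along any $Z\to Z'$.
\end{sublem}

\begin{proof}
For $f^*$, $\ps^*$ and $-\otimes M$ this restates their compatibility with~$\otimes$. Lemma~\ref{adjoint} makes $f_*$ linear, with the projection map as $\lambda$. So $f_*$ is strong, and Lemma~\ref{adjoint} applies again, to $f^\times$. The remaining maps are obtained from $\ps^*$, units and counits by composition and inversion. The formula in Lemma~\ref{adjoint} commutes with restriction of scalars.
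\end{proof}
\end{cosa}

\begin{cosa}\label{classical}
From classical duality theory we need three facts. They are in \cite[4.1, 5.2, 5.3, 5.9]{Nk}; for (D2) see also \cite[4.8.1, 4.8.3]{Li} and the summary in \cite[\S1.1]{ILN}.

\smallskip
(D1) Every $\sE$-map factors as $pe$, with $p$ proper and $e$ a localizing immersion. Localizing immersions are \'etale.

\smallskip
(D2) There is a $\D^+$-valued pseudofunctor $(-)^!_+$ on $\sE$ that is identified with $(-)^\times$ over proper maps and with $(-)^*$ over \'etale maps. For fiber squares in~$\sE$ with $u$ flat there are isomorphisms $\B^+_\dd\colon v^*f^!_+\to g^!_+u^*$ satisfying \eqref{Btrans}. The map $\B^+_\dd$ is $\beta_\dd$ if $f$ is proper; it is given by $\ps^*$ if $f$ is \'etale; and it is given by $\ps^!_+$ if $u$ is \'etale.

\smallskip
(D3) If $f=pe\colon X\to Y$ as in (D1) is perfect and $C\in\D^+_Y$, then $e^*$ takes the map $p^*C\otimes p^\times\CO_Y\to p^\times C$, adjoint to
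\[
p_*(p^*C\otimes p^\times\CO_Y)\cong C\otimes p_*p^\times\CO_Y\to C,
\]
to an isomorphism.

\smallskip
For proper $f$, let $\I f^+\colon f_*f^!_+\to\id$ be the counit.

\begin{sublem}\label{plus}
On bounded-below complexes, $(-)^!_+$, $\B^+$ and $\smallint^+$ satisfy all the identities of \textup{\S\S\ref{inverse}--\ref{direct}}, for arbitrary $\sE$-maps and fiber squares with $u$ flat, ``confined'' meaning proper.
\end{sublem}

\begin{proof}
Drop the sign $+$. Equation \eqref{I1} is the definition of $\beta_\dd$, and all other identities but \eqref{I2} are contained in \S\ref{standard} and (D2). The proof of Lemma~\ref{rules} then gives (T1)--(T3) for $C$ bounded below and $A$ arbitrary. It also reduces \eqref{I2} to (T4), for $u$ flat and proper and $\varphi\colon u^*A\to u^!C$ with $A$, $C$ bounded below.

If (T4) holds for both squares in the second diagram \eqref{paste}, then it holds for their composite:
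\[
f_1^!f_2^!\tr_u\varphi=f_1^!\tr_v(g_2^!\varphi\circ\B_{\dd_2})
=\tr_w(g_1^!g_2^!\varphi\circ g_1^!\B_{\dd_2}\circ\B_{\dd_1}).
\]
So by (D1) we may take $f$ \'etale or proper.

Suppose $f$ is \'etale. Then $\B_\dd$ is given by $\ps^*$, while the base-change map of the transposed square, whose bottom arrow is $f$, is given by $\ps^!$. So (T4) for $\dd$ is the same equation as (T3) for the transposed square.

Suppose $f$ is proper, and set $\psi:=\epsilon_f(f^!A)$. A map $a\colon f^!A\to f^!C$ is determined by its adjoint $\I f\circ f_*a=\tr_f(a\circ\psi)$. The two sides of (T4) have the same adjoint, since $fv=ug$:
\begin{align*}
\tr_f\bigl(\tr_v(g^!\varphi\circ\B_\dd)\circ\psi\bigr)
&=\tr_u\tr_g(g^!\varphi\circ\B_\dd\circ v^*\psi)&&\text{(T1), (T2)}\\
&=\tr_u(\varphi\circ u^*\tr_f\psi)&&\text{(T1), (T3)}\\
&=\tr_u\varphi\circ\tr_f\psi=\tr_f(f^!\tr_u\varphi\circ\psi)&&\text{(T1).}\qedhere
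\end{align*}
\end{proof}
\end{cosa}

\begin{cosa}\label{compare}
Next we compare $f^!:=f^*(-)\otimes f^!_+\CO_Y$ with $f^!_+$. A \emph{word} for $f\colon X\to Y$ is a sequence $W=(f_1,\dots,f_n)$ of $\sE$-maps with $f=f_n\cdots f_1$, each letter being proper or \'etale and marked as one of the two. Let $W^!\colon\D_Y\to\D_X$ be the composite of the functors $f_i^\times$ for the proper letters and $f_i^*$ for the \'etale ones. It is $Y$-linear, and by (D2) its restriction to $\D_Y^+$ is identified with~$f^!_+$. Since $f^!$ is strong $Y$-linear, Lemma~\ref{unit} gives a unique $Y$-linear map
\[
\chi_W\colon f^!\to W^!
\]
whose value at $\CO_Y$ is the identity of $f^!_+\CO_Y$.

\begin{sublem}\label{words}
The restriction $\chi_f\colon f^!|_{\D^+_Y}\to f^!_+$ of $\chi_W$ is independent of~$W$. It is an isomorphism if $f$ is perfect.
\end{sublem}

\begin{proof}
For the word $(e,p)$ of (D1), $\chi_W$ is the map in (D3). So only the first assertion needs proof. Let $\sim$ be the equivalence relation on words generated by these changes of subwords:
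\begin{itemize}
\item[(a)] delete an identity, or compose two adjacent letters of the same kind;
\item[(b)] in a fiber square with two opposite sides marked proper and the other two marked \'etale, replace one path by the other.
\end{itemize}
Each change is implemented by a $Y$-linear map between the functors $W^!$, coming from $\ps^*$, $\ps^\times$ or $\beta_\dd$. By (D2) this map restricts to the identity of~$f^!_+$, so by Lemma~\ref{unit} it carries one $\chi_W$ to the other. It remains to show that any two words for $f$ are equivalent.

By (a) and (b), the two paths around the fiber square formed from any two letters are equivalent. An \'etale closed immersion $j$ may be marked either way: use the fiber square with sides $j$, $j$, $\id$, $\id$.

Now let $s$ be proper and $e$ \'etale, with $es$ proper. Let $s'$ and $e'$ be the base changes of $es$ and $e$ along each other, and let $j$ be the section of $e'$ with $s'j=s$. Then $j$ is an \'etale closed immersion, so
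\[
(s,e)\sim(j,s',e)\sim(j,e',es)\sim(es).
\]
In a word for $\id_X$, each composite $f_i\cdots f_1$ is a section of a separated map, hence proper. Prefix the proper letter $\id_X$ and absorb the $f_i$ into it one at a time, by (a) or by the last display. This shows that every word for $\id_X$ is equivalent to the empty word.

Finally, let $V$ and $W$ be words for $f$. Their base changes $V'$ and $W'$ along~$f$ are words for the two projections $X\times_YX\to X$. Crossing the grid of fiber squares spanned by $V$ and $W$ gives $(V',W)\sim(W',V)$. With $\delta$ the diagonal, which is proper, $(\delta,V')$ and $(\delta,W')$ are words for $\id_X$. Hence
$W\sim(\delta,V',W)\sim(\delta,W',V)\sim V$.
\end{proof}
\end{cosa}

\begin{cosa}\label{construct}
We can now define the structure maps over $\sS$.

For $X\xto{f}Y\xto{g}Z$, choose words $V$ for $f$ and $W$ for $g$. Let $\ps^!\colon f^!g^!\to(gf)^!$ be the $Z$-linear map such that
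\begin{equation}\label{defps}
\chi_{(V,W)}\circ\ps^!=V^!\chi_W\circ\chi_V\colon\ f^!g^!\to V^!W^!.
\end{equation}

For independent $\dd$, choose a word $W$ for $f$, with base change $W'$ along~$u$. Composing, letter by letter, the maps $\beta$ (for proper letters) and $\ps^*$ (for \'etale ones) gives a $Y$-linear map $\beta_W\colon v^*W^!\to W'^{\,!}u^*$. By (D2) it restricts to~$\B_\dd^+$. Let $\B_\dd\colon v^*f^!\to g^!u^*$ be the $Y$-linear map such that
\begin{equation}\label{defB}
\chi_{W'}\circ\B_\dd=\beta_W\circ v^*\chi_W\colon\ v^*f^!\to W'^{\,!}u^*.
\end{equation}

Both definitions are justified by Lemma~\ref{unit}. At the structure sheaf all the given maps are invertible, so the equation has a unique solution there, and it is invertible. This solution extends uniquely to a linear isomorphism. The two sides of the equation are then linear maps, with strong source, that agree at the structure sheaf. So they agree everywhere.

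For proper $f$, let $\I f$ be the $Y$-linear composition
\begin{equation}\label{defint}
f_*f^!\xto{f_*\chi_{(f)}}f_*f^\times\longrightarrow\id.
\end{equation}

\begin{sublem}\label{identities}
These maps satisfy all the identities of \textup{\S\S\ref{inverse}--\ref{direct}}, including associativity and normalization of $\ps^!$.
\end{sublem}

\begin{proof}
Each identity that involves $(-)^!$ concerns a diagram in $\sS$ with a last vertex~$Z$, and equates two maps between composites of functors $f^*$, $f_*$, $f^!$ starting from~$\D_Z$. The functors are strong $Z$-linear and the maps are $Z$-linear. So by Lemma~\ref{unit} it suffices to evaluate at~$\CO_Z$.

Since $\sS$-maps are perfect, all these functors preserve $\D^+$. There, by \eqref{defps}--\eqref{defint} and Lemma~\ref{words}, the isomorphisms $\chi_f$ transform $\ps^!$, $\B$ and~$\smallint$ into $\ps^!_+$, $\B^+$ and $\smallint^+$. So Lemma~\ref{plus} applies.
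\end{proof}
\end{cosa}

\begin{cosa}\label{graded}
It remains to put in the grading. Recall that $H=\Ext_S^*(\CO_S,\CO_S)$.

\begin{sublem}\label{grading}
The ring $H$ is graded-commutative, and for $X\in\sS$ the groups $\Ext_X^*$ with the Yoneda product make $\D_X$ an $H$-graded category. Every additive strong $S$-linear functor between such categories extends to an $H$-graded functor, compatibly with composition. Every $S$-linear map between such functors is a map of $H$-graded functors.
\end{sublem}

\begin{proof}
Set $L_i:=\CO_S[i]$. Then $L_i\cdot A=A[i]$ and $L_i\otimes L_j=L_{i+j}$, with no signs intervening. So an arrow of degree $j$ is a map $\alpha\colon A\to L_j\cdot B$, and its Yoneda product with $\beta\colon B\to L_i\cdot C$ is $\beta\alpha:=(L_j\cdot\beta)\circ\alpha$.

For $h\colon\CO_S\to L_n$ set $h_A:=h\cdot\id_A\colon A\to L_n\cdot A$. Then $h\mapsto h_A$ is a ring homomorphism, and
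\[
h_B\alpha=\bigl((L_j\otimes h)\cdot B\bigr)\circ\alpha,\qquad
\alpha h_A=\bigl((h\otimes L_j)\cdot B\bigr)\circ\alpha.
\]
These differ by the symmetry $L_j\otimes L_n\cong L_n\otimes L_j$, which is $(-1)^{nj}$. This proves the first sentence, with $h\alpha:=h_B\alpha$ and $\alpha h:=\alpha h_A$.

A strong linear $F$ acts on arrows of degree $j$ by
\[
\alpha\mapsto\lambda_F^{-1}\circ F\alpha\colon FA\to L_j\cdot FB.
\]
This respects Yoneda products, because $\lambda_F$ is associative and functorial in its second variable. It takes $h_A$ to $h_{FA}$, because $\lambda_F$ is unital and functorial in its first variable. It respects composition of functors, because $\lambda_{GF}=G\lambda_F\circ\lambda_G$. A linear map commutes with $\lambda$, and hence with arrows of every degree.
\end{proof}

The functors $f^*$, $f_*$ and $f^!$ are additive and strong $S$-linear, and all the structure maps are $S$-linear. Lemmas~\ref{identities} and~\ref{grading} thus complete the proof of Theorem~\ref{real}.\qed
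\end{cosa}

\begin{rem}
Up to the symmetry of $\otimes$, this is the setup of \cite[\S5]{AJL}. The maps $\ps^!$, $\B_\dd$ and $\I f$ written out in \cite[\S\S5.7--5.9]{AJL} are composites of linear maps, with the same values at the structure sheaf as ours, so Lemma~\ref{unit} applies. As for gradings, $\lambda$ at $L_i$ is the usual commutation of $f^*$ and of $-\otimes M$ with translation, and the grading of $f_*$ is determined by adjunction.
\end{rem}

\section{Example: Hochschild complexes}\label{hochschild}

\begin{cosa}
In Theorem~\ref{real}, retain as independent only the fiber squares whose bottom (hence top) arrow is \'etale. This is still a setup. For $X\in\sS$, with diagonal $\delta_X\colon X\to X\times_SX$, set
\[
\CH_X:=\delta_X^*\delta_{X*}\CO_X.
\]
When $X$ is flat over $S$ this is the Hochschild complex. We check the conditions of \S\ref{family}; cf.\ \cite[\S1]{AJL2}.

Let $f\colon X\to Y$ be an $\sS$-map. The complex $(f\times f)^*\delta_{Y*}\CO_Y$ has no homology in positive degrees, and its homology in degree $0$ is the structure sheaf of the closed subscheme $X\times_YX$ of $X\times_SX$. So there is a unique map
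\[
t_f\colon(f\times f)^*\delta_{Y*}\CO_Y\to\delta_{X*}\CO_X
\]
inducing in degree $0$ the natural surjection $\CO_{X\times_YX}\to\CO_X$. By uniqueness, $t_{\id}=\id$ and $t_{gf}=t_f\circ(f\times f)^*t_g$. Since $(f\times f)\delta_X=\delta_Yf$, we obtain maps
\[
f^\sharp:=\delta_X^*t_f\colon f^*\CH_Y\to\CH_X
\]
satisfying \eqref{sharp}.

If $f$ is \'etale then $f\times f$ is flat, so $t_f$ is that surjection of sheaves. Its kernel is a coherent ideal $I$ with $I/I^2=\Omega^1_{X|Y}=0$. By Nakayama's lemma $I$ vanishes near the diagonal. Hence $\delta_X^*I=0$, and $f^\sharp$ is invertible. As $\CH_S=\CO_S$, Theorems~\ref{main} and~\ref{real} give:
\end{cosa}

\begin{cor}
The symmetric graded $H$-modules $\Ext^*_X(\CH_X,f^!\CH_Y)$ form a bivariant theory with units on $\sS$, and so also on its full subcategory of flat $S$-schemes, with proper pushforward and \'etale pullback. The cohomology and homology of $x\colon X\to S$ in degree $i$ are
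\[
\Ext^i_X(\CH_X,\CH_X)\qquad\text{and}\qquad\Ext^{-i}_X(\CH_X,x^!\CO_S).
\]
\end{cor}

\end{document}
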